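\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\m}{\mathfrak{m}}
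\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A growth criterion for trivial vanishing]{A growth criterion for trivial vanishing of (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local ring satisfies trivial vanishing if two modules of infinite projective dimension always have infinitely many non-zero Tor modules. We determine which generalized Golod Cohen-Macaulay rings have this property, assuming that the residue characteristic is positive or that the level is at most three. Apart from hypersurfaces, they are the rings whose Poincar\'e series has no pole at $t=1$, and also the rings over which every module of infinite projective dimension has extremal growth of Betti numbers. No bound on multiplicity or codimension is needed. The necessity of the criterion comes from a construction of Tor-independent modules that does not use the Golod hypothesis. As applications, we show that all sufficiently deep links satisfy trivial vanishing, we prove Tachikawa's conjecture for Cohen-Macaulay generalized Golod rings, and we obtain new cases of the Auslander-Reiten conjecture.
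\end{abstract}

\keywords{Ext, Tor, Betti numbers, Poincar\'e series, generalized Golod rings, acyclic closure, linkage, Auslander-Reiten conjecture.}
\subjclass[2020]{13D07, 13D02, 13D40, 13C40, 13H10.}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring. We say that $R$ satisfies {\it trivial vanishing} if the following holds for all finitely generated $R$-modules $M$ and $N$.
\begin{enumerate}
\item[] If $\Tor_i^R(M,N)=0$ for $i\gg 0$, then one of $M$ and $N$ has finite projective dimension.
\end{enumerate}
For a Cohen-Macaulay (CM) ring this implies the analogous statement for Ext, and the two are equivalent in the presence of a canonical module (\cite[3.2]{LM}).

Hypersurfaces and Golod rings satisfy trivial vanishing (\cite{HW}, \cite{Jor}). Complete intersections of codimension at least two do not (\cite{AB}), and neither do other rings of such codimension with an embedded deformation (\cite{Sega}). Jorgensen and \c{S}ega showed that the property can also fail without any embedded deformation (\cite{JS}). Further classes of rings with trivial vanishing were found in \cite{AINS}.

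Golod rings and complete intersections both belong to Avramov's class of {\it generalized Golod rings} (\cite{Avr94}; see Subsection \ref{gG}). Lyle and Monta\~no studied trivial vanishing in this class through the growth of Betti numbers. They proved that it holds for a generalized Golod CM ring of multiplicity $e$, codimension $c$, and Loewy length $\ell$ when $e\ls 2c+\ell-4$. They also showed that, for $c\gs 2$, embedded deformations are the only obstruction if $c\ls 3$, if $e\ls 7$, or if $e\ls 11$ and the ring is Gorenstein (\cite[Theorems A and B]{LM}). Their examples show that the inequality is not necessary, so the problem of deciding which generalized Golod rings satisfy trivial vanishing remained.

Our first theorem solves this problem in positive residue characteristic, and in characteristic zero for rings of level at most three. The latter include all Golod images of complete intersections. We write $P_k^R(t)$ for the Poincar\'e series of $k$, which is rational for these rings. A module is {\it extremal} if it has the same complexity and curvature as $k$. See Theorem \ref{main}.

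\begin{thma}
Let $R$ be a generalized Golod CM local ring that is not a hypersurface. Assume that $\chr k>0$, or that $R$ has level at most $3$. The following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] $R$ satisfies trivial vanishing.
\item[$(2)$] Every $R$-module of infinite projective dimension is extremal.
\item[$(3)$] No $R$-module of infinite projective dimension has bounded Betti numbers.
\item[$(4)$] $P_k^R(t)$ has no pole at $t=1$.
\end{enumerate}
\end{thma}

Thus a condition on all pairs of modules is decided by the residue field alone. If $R$ is also Koszul, condition (4) says that $-1$ is not a root of the $h$-polynomial (Corollary \ref{koszul}).

One direction of Theorem A holds for every generalized Golod ring, in a quantitative form. Let $\nu(R)\gs 0$ be the order of the pole of $P_k^R(t)$ at $t=1$, and let $\cx_R$ denote complexity. See Theorem \ref{dichotomy}.

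\begin{thmb}
Let $R$ be a generalized Golod local ring. If $\Tor_i^R(M,N)=0$ for $i\gg 0$, then $\min\{\cx_R(M),\cx_R(N)\}\ls \nu(R)$.
\end{thmb}

Earlier conclusions of this kind required a bound on the multiplicity, or information on the factors or roots of the denominator of $P_k^R(t)$ (\cite[4.3, 4.7]{LM}, \cite[1.5]{Sega}). The proof is short. The Poincar\'e series of all modules of infinite complexity have the same dominant pole, as in the work of Sun \cite{Sun}, and this pole is simple. Hence a product of two such series is never a Poincar\'e series.

For the other direction we must produce modules from numerical information, and here the Golod hypothesis plays no role. Let $R\langle X_{\ls n}\rangle$ be the $n$th stage of an acyclic closure of $R$. See Theorem \ref{failure}.

\begin{thmc}
Let $R$ be a CM local ring that is not a hypersurface, and let $n\gs 2$. Assume that $\chr k>0$ or $n\ls 3$. Let $m$ be the number of variables of even degree in $R\langle X_{\ls n}\rangle$. If
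$$\lim_{t\to 1^-}(1-t)^m\sum_{i\gs 0}\dim_k H_i(R\langle X_{\ls n}\rangle)\,t^i=0,$$
then $R$ does not satisfy trivial vanishing.
\end{thmc}

For $n=2$, the growth in Theorem C measures the dimension of the cohomological support of $R$ in the sense of Pollitz \cite{Pol}. The proof uses Gulliksen's finiteness argument \cite{Gu}, and the method of cutting down supports with mapping cones from \cite{AB} and \cite{AI}. For larger $n$ the natural operators no longer commute. We overcome this in residue characteristic $p$ by passing to $p$-power iterates, as one does for restricted Lie algebras. In characteristic zero and level greater than three, we do not know whether (1) implies (4) in Theorem A; see Question \ref{open}.

The argument for Theorem B also gives rings with trivial vanishing of arbitrary codimension in every linkage class; see Theorem \ref{links}.

\begin{thmd}
Let $(S,\fn)$ be a regular local ring and $J$ a proper ideal of grade $c\gs 2$. For every regular sequence $f_1,\ldots,f_c$ in $\fn J$, the ring $S/\big((f_1,\ldots,f_c):J\big)$ satisfies trivial vanishing.
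\end{thmd}

Finally, we combine Theorem B with Lyle's recent theorem on the growth of Bass numbers \cite{Ly}. This proves the commutative Tachikawa conjecture of \cite{ABS} for all CM generalized Golod rings. It also proves the Auslander-Reiten conjecture \cite{AR} for those that contain a field and have $\nu(R)\ls 1$ (Theorem \ref{conj}).

Section \ref{prelim} fixes notation and states the results we use from the literature. Section \ref{growth} contains the proof of Theorem B, and Section \ref{construction} that of Theorem C. Theorems A and D are proved in Section \ref{mainsec}, which ends with examples. Section \ref{ARsec} treats the two conjectures.

\section{Notation and preliminary results}\label{prelim}

All rings are commutative and Noetherian, and $(R,\m,k)$ denotes a local ring. Modules over $R$ are finitely generated. We set $\beta_i^R(M)=\dim_k\Tor_i^R(k,M)$ and $P_M^R(t)=\sum_i\beta_i^R(M)t^i$, and we drop the superscript when the ring is clear. The symbol $\preccurlyeq$ denotes coefficientwise inequality of power series.

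The {\it complexity} $\cx_R(M)$ is the least integer $s\gs 0$ with $\beta_i^R(M)=O(i^{s-1})$, or $\infty$ if there is none. The {\it curvature} is $\curv_R(M)=\limsup_i\beta_i^R(M)^{1/i}$. Both are at most the corresponding invariants of $k$ (\cite[4.2.4]{Avr}), and $M$ is {\it extremal} if both equalities hold. One has $\curv_R(k)\ls 1$ only if $R$ is a complete intersection (\cite[8.2.2]{Avr}).

\begin{remark}\label{poleorder}
Suppose that $P_M(t)$ is rational and converges on the open unit disc. Since $|P_M(t)|\ls P_M(|t|)$, no pole on the unit circle has larger order than the pole at $t=1$. By partial fractions, $\cx_R(M)$ is the order of the pole at $t=1$.
\end{remark}

\subsection{Acyclic closures}
We refer to \cite[Section 6.3]{Avr} for the following facts. An {\it acyclic closure} $R\langle X\rangle$ is a DG algebra resolution of $k$ built by adjoining finite sets $X_1,X_2,\ldots$ of variables, with $X_i$ in degree $i$. The odd variables are exterior and the even ones are divided power variables. The algebra $K=R\langle X_1\rangle$ is the Koszul complex on a minimal generating set of $\m$, and $\partial(X_{i+1})$ gives a basis of $H_i(R\langle X_{\ls i}\rangle)$. By a theorem of Gulliksen and Schoeller, $R\langle X\rangle$ is a minimal free resolution of $k$.

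The number $\card X_2$ is the minimal number of relations in a minimal Cohen presentation of $\hat R$. We call $R$ a {\it hypersurface} if $\card X_2\ls 1$; this includes regular rings. If $R$ is not a hypersurface, then $P_k(t)\succcurlyeq(1-t^2)^{-2}$, so the Betti numbers of $k$ are unbounded.

A {\it $\Gamma$-derivation} is a homogeneous $R$-linear derivation $\theta$ with $\theta(x^{(i)})=\theta(x)x^{(i-1)}$ for every even variable $x$. It is determined by its values on the variables. The graded commutator of two $\Gamma$-derivations is again one.

\begin{lemma}[{\cite[6.3.3]{Avr}}]\label{derivations}
For each $y\in X$ there is a $\Gamma$-derivation $\theta_y$ of $R\langle X\rangle$, of degree $-|y|$ and commuting with the differential in the graded sense, such that $\theta_y(y)=1$ and $\theta_y(y')=0$ for all variables $y'\neq y$ with $|y'|\ls|y|$.
\end{lemma}

Let $T$ be a DG $R$-algebra with $H_0(T)=k$ that is a non-negative complex of finite free modules. For an $R$-module $M$, the homology of $T\otimes_RM$ is a module over $H_0(T)=k$, and we set
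$$h^T_M(t)=\sum_{i\gs 0}\dim_kH_i(T\otimes_RM)\,t^i.$$

\begin{lemma}\label{polybound}
Let $T=R\langle X_{\ls n}\rangle$ with $n\gs 1$, and let $m$ be the number of its even variables. For every $M$, the series $h_M^T(t)$ converges on the unit disc and is $O((1-t)^{-m})$ as $t\to 1^-$. Moreover,
\begin{equation}\label{hk}
h^T_k(t)=\frac{\prod_{|y|\ \mathrm{odd}}(1+t^{|y|})}{\prod_{|y|\ \mathrm{even}}(1-t^{|y|})},
\end{equation}
where $y$ ranges over $X_{\ls n}$.
\end{lemma}

\begin{proof}
Filter $T$ by the degree of the monomials in $X_2,\ldots,X_n$. The induced filtration of $T\otimes_RM$ has one shifted copy of $K\otimes_RM$ for each monomial, and $K\otimes_RM$ has homology of finite length. This gives the first assertion. The second holds because $\partial(T)\subseteq\m T$.
\end{proof}

\subsection{Generalized Golod rings}\label{gG}
Let $T$ be a DG algebra as above, and let $\mathbf b$ be a homogeneous $k$-basis of $H_{\gs 1}(T)$. A {\it trivial Massey operation} assigns to each sequence $b_1,\ldots,b_r$ in $\mathbf b$ an element $\mu(b_1,\ldots,b_r)\in T$ of degree $\sum_i|b_i|+r-1$. It is required that $\mu(b)$ be a cycle representing $b$, and that
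\begin{equation}\label{massey}
\partial\mu(b_1,\ldots,b_r)=\sum_{j=1}^{r-1}(-1)^{|\mu(b_1,\ldots,b_j)|+1}\mu(b_1,\ldots,b_j)\,\mu(b_{j+1},\ldots,b_r).
\end{equation}
The ring $R$ is {\it generalized Golod of level $\ls n$} if $R\langle X_{\ls n}\rangle$ has a trivial Massey operation.

\begin{thm}[{\cite[1.5]{Avr94}}]\label{rational}
Over a generalized Golod ring, every module has a rational Poincar\'e series.
\end{thm}

Golod rings have level $\ls1$, and Golod images of complete intersections have level $\ls 2$ (\cite{Avr94}). By \cite[6.4]{AKM}, the latter include the rings of codimension at most three and the Gorenstein rings of codimension four. A longer list of generalized Golod rings can be found in \cite[2.8]{LM}.

\begin{definition}
For a generalized Golod ring $R$, let $\nu(R)$ be the order of the pole of $P_k^R(t)$ at $t=1$, with $\nu(R)=0$ if there is no pole.
\end{definition}

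\section{Growth of Betti numbers and vanishing of Tor}\label{growth}

In this section $T$ is a DG $R$-algebra with $H_0(T)=k$ that is a non-negative complex of finite free modules and has a trivial Massey operation $\mu$. We write $h_M=h_M^T$ and
$$v(t)=t\,(h_R(t)-1).$$

We begin with two inequalities that come from Golod's resolution (cf. \cite[5.2.2]{Avr}).

\begin{lemma}\label{twosided}
For every $R$-module $M$ we have
$$-t\,h_M(t)\preccurlyeq(1-v(t))\,P_M(t)\preccurlyeq h_M(t).$$
If $T=R\langle X_{\ls n}\rangle$, then $P_k(t)=h_k(t)/(1-v(t))$.
\end{lemma}

\begin{proof}
Let $V$ be the graded free $R$-module with a basis element $e_b$ of degree $|b|+1$ for each $b\in\mathbf b$. Its generating series is $v(t)$. Let $G$ be the free graded left $T$-module on the words in the $e_b$, including the empty word. Define a differential on $G$ by the Leibniz rule and
$$\partial(e_{b_1}\cdots e_{b_r})=\sum_{j=1}^r\mu(b_1,\ldots,b_j)\,e_{b_{j+1}}\cdots e_{b_r}.$$
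Equation \eqref{massey} gives $\partial^2=0$. Separating the last letter of each non-empty word, we obtain a degreewise split exact sequence of complexes
\begin{equation}\label{ses}
0\to T\to G\to G\otimes_RV\to 0,
\end{equation}
where $V$ has zero differential.

We claim that $G$ resolves $k$. Since $V$ lies in degrees $\gs 2$, we have $H_0(G)=k$. Let $i\gs1$ and assume $H_j(G)=0$ for $0<j<i$. Then $H_j(G\otimes_RV)=k\otimes_RV_j$ for $j\ls i+1$. In this range the connecting map sends $1\otimes e_b$ to $b$, so it is injective for $j=i$ and surjective for $j=i+1$. Hence $H_i(G)=0$, and the claim follows.

Tensoring \eqref{ses} with $M$ now gives an exact sequence
$$H_i(T\otimes_RM)\to\Tor_i^R(k,M)\to\big(\Tor^R(k,M)\otimes_RV\big)_i\to H_{i-1}(T\otimes_RM),$$
which proves both inequalities.

Suppose $T=R\langle X_{\ls n}\rangle$. The map $H(T\otimes_Rk)\to\Tor^R(k,k)$ is induced by the augmentation $T\to k$, so it can be computed from the inclusion $T\subseteq R\langle X\rangle$. By minimality it is injective. Therefore $P_k=h_k+vP_k$.
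\end{proof}

\begin{prop}\label{simplepole}
Assume that $h_M(t)$ converges on the unit disc for every $M$, and that $v(t)>1$ for some $t\in(0,1)$. Let $\rho$ be the unique solution of $v(t)=1$ in $(0,1)$. Every $R$-module $M$ satisfies exactly one of the following conditions.
\begin{enumerate}
\item[(a)] $P_M(t)$ has radius of convergence $\rho$ and a simple pole at $\rho$.
\item[(b)] $P_M(t)$ converges on the unit disc, and $P_M(t)\ls\dfrac{t\,h_M(t)}{v(t)-1}$ for $\rho<t<1$.
\end{enumerate}
If $\Tor_i^R(M,N)=0$ for $i\gg0$, then $M$ or $N$ satisfies $\mathrm{(b)}$.
\end{prop}

\begin{proof}
The series $v$ has non-negative coefficients and no constant term. So it is strictly increasing on $(0,1)$, and $v'(\rho)>0$. By Lemma \ref{twosided}, the series $g_M=(1-v)P_M$ converges on the unit disc. Thus $P_M=g_M/(1-v)$ is meromorphic there and holomorphic at $0$.

If the radius of convergence of $P_M$ is less than $1$, then by Pringsheim's theorem it is a pole of $P_M$. It must then be the simple zero $\rho$ of $1-v$, and (a) holds. Otherwise, the first inequality of Lemma \ref{twosided} gives (b).

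For the last assertion, note that passing to a syzygy does not change which condition holds. So we may assume $\Tor_i^R(M,N)=0$ for $i>0$. Then $P_{M\otimes_RN}=P_MP_N$. If both modules satisfied (a), this series would have a double pole at $\rho$, and $M\otimes_RN$ would satisfy neither condition.
\end{proof}

The following is the main result of the section.

\begin{thm}\label{dichotomy}
Let $R$ be a generalized Golod local ring, and let $M$ and $N$ be $R$-modules.
\begin{enumerate}
\item[$(1)$] Either $\curv_R(M)=\curv_R(k)>1$, or $\cx_R(M)\ls\nu(R)$.
\item[$(2)$] If $\Tor_i^R(M,N)=0$ for $i\gg0$, then $\min\{\cx_R(M),\cx_R(N)\}\ls\nu(R)$.
\end{enumerate}
In particular, if $\nu(R)=0$ then $R$ satisfies trivial vanishing.
\end{thm}

\begin{proof}
If $R$ is a complete intersection, then every module has complexity at most $\cx_R(k)=\nu(R)$. So assume it is not, and take $T=R\langle X_{\ls n}\rangle$ with a trivial Massey operation.

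By Lemma \ref{twosided} we have $P_k=h_k/(1-v)$. If $v<1$ on $(0,1)$, then $P_k$ converges there and $\curv_R(k)\ls 1$, a contradiction. Hence $v(t)>1$ for some $t\in(0,1)$, and Proposition \ref{simplepole} applies by Lemma \ref{polybound}. Since $h_k(\rho)>0$, the module $k$ satisfies (a). So every module satisfying (a) has curvature $\curv_R(k)=1/\rho$.

Now let $M$ satisfy (b). By Lemma \ref{polybound} we have $h_M(t)=O(h_k(t))$ as $t\to1^-$. Therefore
$$P_M(t)=O\left(\frac{h_k(t)}{v(t)-1}\right)=O\big((1-t)^{-\nu(R)}\big),$$
because $h_k/(v-1)$ is the rational function $-P_k$. Theorem \ref{rational} and Remark \ref{poleorder} give $\cx_R(M)\ls\nu(R)$. This proves (1), and (2) follows from the last assertion of Proposition \ref{simplepole}.
\end{proof}

\section{Failure of trivial vanishing}\label{construction}

In this section $R$ is an arbitrary local ring. We fix $n\gs2$ and set $F=R\langle X\rangle$ and $T=R\langle X_{\ls n}\rangle$. We let $x_1,\ldots,x_m$ be the even variables of $T$, and we write $\varepsilon$ for the augmentations of $F$ and $T$ to $k$.

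\begin{thm}\label{failure}
Let $R$ be a local ring that is not a hypersurface. Assume one of the following conditions holds.
\begin{enumerate}
\item[(i)] $n\ls3$.
\item[(ii)] $\chr k=p>0$ and $p$ is nilpotent in $R$.
\item[(iii)] $\chr k>0$ and $R$ is CM.
\end{enumerate}
If $(1-t)^mh_R^T(t)\to0$ as $t\to1^-$, then there exist $R$-modules $M$ and $N$ of infinite projective dimension such that $M$ has bounded Betti numbers and $\Tor_i^R(M,N)=0$ for $i\gg0$.
\end{thm}

The proof needs four lemmas, in which we assume (i) or (ii). For $y\in X_{\ls n}$, the derivation $\theta_y$ of Lemma \ref{derivations} lowers degrees, so it preserves $T$. Let $\Theta\subseteq\End_R(T)$ be the $R$-algebra generated by these restrictions. Its homogeneous elements are chain maps.

\begin{lemma}\label{commute}
There is an integer $q\gs1$ such that the operators $\zeta_i=\theta_{x_i}^{\,q}$ on $T$ commute with one another, and each $\ad\zeta_i$ is locally nilpotent on $\Theta$.
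\end{lemma}

\begin{proof}
A $\Gamma$-derivation of $T$ of degree less than $-n$ kills every variable, so it is zero. Hence $(\ad\theta_{x_i})^j(\theta_y)=0$ on $T$ for $j\gs n$.

In case (i), take $q=1$. Each $x_i$ has degree $2$, so $[\theta_{x_i},\theta_{x_j}]$ has degree $-4$ and vanishes on $T$. The derivation $\ad\theta_{x_i}$ of $\Theta$ is nilpotent on the generators, and hence locally nilpotent.

In case (ii), the $p$-adic valuation of $\binom{p^s}{j}$ is $s$ minus that of $j$, for $1\ls j\ls p^s$. So we can choose a power $q>n$ of $p$ with $\binom qj=0$ in $R$ for $1\ls j\ls n$. For $\theta=\theta_{x_i}$ we get
$$\theta^q\theta_y=\sum_{j=0}^q\binom qj(\ad\theta)^j(\theta_y)\,\theta^{q-j}=\theta_y\theta^q$$
on $T$. Thus each $\zeta_i$ is central in $\Theta$.
\end{proof}

Let $\cS=k[z_1,\ldots,z_m]$ with $\deg z_i=q|x_i|$. Since $T$ is minimal, we have
$$\cA:=\Ext_R(T,k)=\bigoplus_j\Hom_R(T_j,k).$$
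We make $\cA$ into a graded $\cS$-module by setting $z_i\alpha=\alpha\zeta_i$.

\begin{lemma}\label{free}
The $\cS$-module $\cA$ is finitely generated and free, and $\cA=\{\varepsilon\varphi\mid\varphi\in\Theta\}$.
\end{lemma}

\begin{proof}
Set $\overline T=T\otimes_Rk=k\langle X_{\ls n}\rangle$. Give each variable $y$ the weight $(n+2)^{|y|}$, and extend this additively to monomials in divided powers. Let $\partial_y$ be the $\Gamma$-derivation of $\overline T$ that sends $y$ to $1$ and the other variables to $0$. On $\overline T$ we have
$$\theta_y=\partial_y+\sum_{|y'|>|y|}\theta_y(y')\,\partial_{y'}.$$
A monomial in $\theta_y(y')$ has at most $n-1$ factors, counted with multiplicity, and each has degree less than $|y'|$. The sum of its weight and that of $y$ is therefore at most $n(n+2)^{|y'|-1}$, which is less than the weight of $y'$. So $\theta_y-\partial_y$ lowers weights by more than $\partial_y$ does.

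Let $w\in\overline T$ be non-zero and homogeneous, and let $w_0$ be its component of largest weight. By the above, $\theta_y(w)=0$ implies $\partial_y(w_0)=0$, and $\zeta_i(w)=0$ implies $\partial_{x_i}^{\,q}(w_0)=0$.

If $w$ has positive degree, then some $\partial_y(w_0)$ is non-zero, and hence so is $\theta_y(w)$. By induction on the degree, there is $\varphi\in\Theta$ with $\varepsilon\varphi(w)\neq0$. This shows that the maps $\varepsilon\varphi$ exhaust $\cA$.

Let $Z\subseteq\overline T$ be the common kernel of the $\zeta_i$. It is the graded dual of $\cA/(z_1,\ldots,z_m)\cA$. For $w\in Z$, the element $w_0$ involves only powers $x_i^{(j)}$ with $j<q$. So the Hilbert series of $Z$ is coefficientwise at most the polynomial $h_k^T(t)\prod_i(1-t^{q|x_i|})$. Thus $\cA$ is a quotient of a finitely generated free $\cS$-module whose Hilbert series is at most $h_k^T(t)$. As this is the Hilbert series of $\cA$, the surjection is an isomorphism.
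\end{proof}

The next lemma adapts Gulliksen's argument from \cite{Gu}.

\begin{lemma}\label{finite}
The graded $k$-dual $\cH$ of $H(T)$ is a finitely generated $\cS$-module.
\end{lemma}

\begin{proof}
The derivations $\theta_{x_i}$ kill $X_1$, so the $\zeta_i$ are linear over the Koszul complex $K$. Hence, for a DG $K$-module $Y$, the homology of $T\otimes_KY$ is a module over $R[z_1,\ldots,z_m]$, naturally in $Y$. The functor $T\otimes_K-$ is exact and preserves quasi-isomorphisms, since $T$ is semi-free over $K$. For $Y=k$, the complex $T\otimes_Kk$ is a quotient of $\overline T$. So the dual of its homology is a submodule of $\cA$, and is finitely generated.

The soft truncations $\tau_{\gs j}K$ form a finite filtration of $K$ by DG submodules. Each successive quotient is quasi-isomorphic to a shift of a finite direct sum of copies of $k$. By the long exact sequences in homology, the degreewise Matlis dual of $H(T\otimes_K\tau_{\gs j}K)$ is a Noetherian $R[z_1,\ldots,z_m]$-module for every $j$. Now take $j=0$.
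\end{proof}

The algebra $\Ext_R(k,k)$ acts on $\cA$ on the left by composition, and this action commutes with that of $\cS$. The two actions are related as follows.

\begin{lemma}\label{leftright}
For each homogeneous $\eta\in\cS$ there is $u\in\Ext_R(k,k)$ of the same degree such that $u-\eta$ acts nilpotently on $\cA$.
\end{lemma}

\begin{proof}
The chain map $\theta_{x_i}^{\,q}$ of $F$ defines a class $u_i\in\Ext_R(k,k)$. For homogeneous $\varphi\in\Theta$, the composite of $\varphi$ with $T\subseteq F$ lifts $\varepsilon\varphi$. Hence
$$u_i(\varepsilon\varphi)=\varepsilon\zeta_i\varphi\qquad\text{and}\qquad z_i(\varepsilon\varphi)=\varepsilon\varphi\zeta_i.$$
By Lemmas \ref{commute} and \ref{free}, the operators $u_i$ and $z_j$ on $\cA$ all commute, and $u_i-z_i$ is locally nilpotent. As $u_i-z_i$ is $\cS$-linear and $\cA$ is finitely generated, it is nilpotent.

Let $u$ be obtained from $\eta$ by substituting $u_i$ for $z_i$, with the factors of each monomial in any order. On $\cA$, the operator $u-\eta$ lies in the ideal generated by the commuting nilpotent operators $u_i-z_i$.
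\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
Assume first that (i) or (ii) holds. The Hilbert series of $\cH$ is $h_R^T(t)$, so the hypothesis says that $\cH$ has Krull dimension less than $m$. By homogeneous prime avoidance, there is a homogeneous system of parameters $\eta_1,\ldots,\eta_m$ of $\cS$ such that $\cH/(\eta_1,\ldots,\eta_{m-1})\cH$ has finite length. Set $d_j=\deg\eta_j$, and lift $\eta_j$ to a homogeneous polynomial $\tilde\eta_j\in R[z_1,\ldots,z_m]$.

We first construct $M$. Set $C^0=T$, with $z_i$ acting as $\zeta_i$. For $1\ls j\ls m-1$, let
$$C^j=\Sigma^{-1}\operatorname{cone}\big(\tilde\eta_j\colon C^{j-1}\to\Sigma^{d_j}C^{j-1}\big).$$
This is a non-negative complex of finite free $R$-modules. The $z_i$ act diagonally on it by commuting chain maps.

By Lemma \ref{finite} and the long exact sequences in homology, the degreewise Matlis dual of $H(C^j)$ is a finitely generated $R[z_1,\ldots,z_m]$-module. Its support lies in the subset $\Supp(\cH)\cap V(\eta_1,\ldots,\eta_j)$ of $\operatorname{Spec}\cS$. Therefore $C=C^{m-1}$ has homology of finite length.

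By Lemma \ref{free}, the sequence $\eta_1,\ldots,\eta_m$ is regular on $\cA$. Hence the projections $C^j\to C^{j-1}$ induce an isomorphism of left $\Ext_R(k,k)$-modules
$$\overline\cA:=\cA/(\eta_1,\ldots,\eta_{m-1})\cA\cong\Ext_R(C,k).$$
This is a finitely generated $\cS$-module of Krull dimension one. So the numbers $\dim_k\Ext_R^i(C,k)$ are bounded, and infinitely many of them are non-zero. Let $M$ be the cokernel of $C_{s+1}\to C_s$ for some $s\gs\sup H(C)$. Then $M$ has bounded Betti numbers and infinite projective dimension.

We now construct $N$. Let $u\in\Ext_R^{d_m}(k,k)$ be given by Lemma \ref{leftright} for $\eta=\eta_m$. The kernels of the powers of $u-\eta_m$ form a finite filtration of $\overline\cA$ by graded $\cS$-submodules. On each successive quotient $u$ acts as $\eta_m$, which is bijective in high degrees because $\cS/(\eta_1,\ldots,\eta_m)$ has finite length. So $u$ is bijective on $\Ext_R(C,k)$ in high degrees.

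Let $L'$ be the cone of $u\colon k\to\Sigma^{d_m}k$ in the derived category. It follows that $\Ext_R^i(C,L')=0$ for $i\gg0$. On the other hand, $\Ext_R^i(k,L')\neq0$ for infinitely many $i$. Otherwise we would have $\beta_{i+d_m}(k)=\beta_i(k)$ for $i\gg0$, and $R$ would be a hypersurface.

Let $L$ be the Matlis dual of $L'$. It has homology of finite length, $\Tor_i^R(C,L)=0$ for $i\gg0$, and $\Tor_i^R(k,L)\neq0$ for infinitely many $i$. Let $N$ be a high syzygy in a minimal free resolution of $L$. Then $N$ has infinite projective dimension. Up to shifts, $M$ and $N$ differ from $C$ and $L$ by perfect complexes, so $\Tor_i^R(M,N)=0$ for $i\gg0$.

It remains to treat (iii), which we do by induction on $\dim R$. If $R$ is Artinian, then (ii) holds. Otherwise choose a regular element $a\in\m\setminus\m^2$ and set $R'=R/(a)$. After a linear change of $X_1$, we have $a=\partial(y)$ for some $y\in X_1$. The quasi-isomorphism $R\langle y\rangle\to R'$ induces quasi-isomorphisms
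$$R\langle X_{\ls i}\rangle\to R\langle X_{\ls i}\rangle\otimes_{R\langle y\rangle}R'\qquad(i\gs1),$$
whose targets are the stages of an acyclic closure of $R'$. So $R'$ satisfies the hypotheses of the theorem, and by induction it has modules $M$ and $N$ as required.

The change of rings exact sequence for $R\to R'$ gives $\Tor_i^R(M,N)=0$ for $i\gg0$. By Nagata's theorem (\cite[3.3.5(1)]{Avr}), the Poincar\'e series of $M$ and $N$ over $R$ are $(1+t)$ times those over $R'$. This finishes the proof.
\end{proof}

\section{Main results}\label{mainsec}

We can now prove the criterion. The CM hypothesis of Theorem A is needed only in mixed characteristic.

\begin{thm}\label{main}
Let $R$ be a generalized Golod local ring of level $\ls n$ that is not a hypersurface. Consider the following conditions.
\begin{enumerate}
\item[$(1)$] $R$ satisfies trivial vanishing.
\item[$(2)$] Every $R$-module of infinite projective dimension is extremal.
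\item[$(3)$] No $R$-module of infinite projective dimension has bounded Betti numbers.
\item[$(4)$] $\nu(R)=0$.
\end{enumerate}
Condition $(4)$ implies the other three. If one of $\mathrm{(i)}$, $\mathrm{(ii)}$, $\mathrm{(iii)}$ of Theorem \ref{failure} holds, then all four are equivalent.
\end{thm}

\begin{proof}
By Theorem \ref{dichotomy}, condition (4) implies (1) and (2). Since the Betti numbers of $k$ are unbounded, (2) implies (3). It remains to show that (1) and (3) both fail when $\nu(R)>0$.

Set $T=R\langle X_{\ls n}\rangle$, so that $P_k=h_k^T/(1-v)$ by Lemma \ref{twosided}. If $n=1$, then $h_k^T$ and $v$ are polynomials, and $v(1)\gs\card X_2\gs2$. In that case $\nu(R)=0$. Hence $n\gs2$, and the number $m$ of even variables of $T$ is positive.

By \eqref{hk}, the function $h_k^T$ has a pole of order exactly $m$ at $t=1$. Since $P_k$ has a pole there, $(1-t)^m(1-v(t))\to0$ as $t\to1^-$. As $v=t(h_R^T-1)$ and $m>0$, we get $(1-t)^mh_R^T(t)\to0$. Theorem \ref{failure} now provides modules that contradict both (1) and (3).
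\end{proof}

\begin{cor}\label{koszul}
Let $R$ be the localization at the irrelevant ideal of a Koszul algebra of dimension $d$ with Hilbert series $h(t)/(1-t)^d$. Assume that $R$ is generalized Golod and not a hypersurface, and that it has positive characteristic or level at most $3$. Then $R$ satisfies trivial vanishing if and only if $h(-1)\neq0$.
\end{cor}

\begin{proof}
We have $P_k^R(t)=(1+t)^d/h(-t)$.
\end{proof}

We turn to linkage. The choice of cycles in the next proof is a variant of the classical one for ideals of the form $aJ$, which goes back to Shamash \cite{Sha}.

\begin{thm}\label{links}
Let $(S,\fn)$ be a regular local ring, $J$ a proper ideal of grade $c\gs2$, and $f_1,\ldots,f_c$ a regular sequence in $\fn J$. Set $I=(f_1,\ldots,f_c):J$. Then $R=S/I$ satisfies trivial vanishing.
\end{thm}

\begin{proof}
The ideal $I$ is proper by Nakayama's lemma. It strictly contains $(f_1,\ldots,f_c)$ because $J$ has grade $c$. Set $Q=S/(f_1,\ldots,f_{c-1})$ and let $f$ be the image of $f_c$ in $Q$. Let $G$ be an acyclic closure of the complete intersection $Q$, and set $T=R\otimes_QG$. Then $H_0(T)=k$, and $h_M^T(t)=P_M^Q(t)$ for every $R$-module $M$. This series converges on the unit disc and is $O((1-t)^{-(c-1)})$ as $t\to1^-$.

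We claim that $T$ has a trivial Massey operation. Let $\mathfrak b=(Q:JQ)$, computed in the total ring of fractions $\tilde Q$ of $Q$, so that $IQ=f\mathfrak b$. Since $f\in\fn JQ$, there is $\xi\in JG_1$ with $\partial\xi=f$.

A cycle of positive degree in $T$ lifts to some $w\in G$ with $\partial w=fz$, where $z\in\mathfrak bG\subseteq\tilde Q\otimes_QG$ is a cycle. The element $\xi z$ lies in $G$, and $\partial(\xi z)=fz$. So $w-\xi z$ is a cycle of positive degree in $G$, and hence a boundary. Thus every class in $H_{\gs1}(T)$ is represented by the image of an element $\xi z$. Since $\xi^2=0$, the product of any two such elements is zero. We may therefore take these representatives as the $\mu(b)$, and set $\mu=0$ on longer sequences. This proves the claim.

Next, the module $W=I/(f_1,\ldots,f_c)$ is non-zero and killed by $J$. So each $f_i$ lies in $\fn\cdot\operatorname{ann}_S(W)$. Repeated use of Shamash's formula (\cite[3.3.5(2)]{Avr}) gives
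$$P_W^Q(t)=P_W^S(t)/(1-t^2)^{c-1}.$$
The exact sequence $0\to W\to Q/(f)\to R\to0$ shows that $\beta_{i+1}^Q(R)=\beta_i^Q(W)$ for $i\gs2$. Hence $v(t)=t(P_R^Q(t)-1)$ is at least a positive multiple of $(1-t)^{-(c-1)}$ for $t$ close to $1$.

Proposition \ref{simplepole} therefore applies. If $M$ satisfies its condition (b), then $P_M^R(t)$ is bounded on $(0,1)$, so $M$ has finite projective dimension. The last assertion of that proposition completes the proof.
\end{proof}

\subsection{Examples}

\begin{example}\label{trivext}
Let $Q$ be a complete intersection of codimension $c$, and let $W$ be a $Q$-module of infinite projective dimension. The trivial extension $R=Q\ltimes W$ is a Golod image of a complete intersection, and
$$P_k^R(t)=\frac{P_k^Q(t)}{1-tP_W^Q(t)}.$$
Hence $\nu(R)=c-\cx_Q(W)$, and $R$ satisfies trivial vanishing if and only if $W$ has maximal complexity. This holds whatever the multiplicity of $R$ may be.

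For instance, take $Q=k[x,y]/(x^2,y^2)$ and $W=Q/(\alpha x+y)\oplus Q/(x+y)$ with $\alpha\neq0$. This gives the ring of length $8$ from \cite{GP} and \cite{JS}. Here $P_k^R(t)=1/((1-t)(1-3t))$, so its failure of trivial vanishing is accounted for by $\nu(R)=1$.
\end{example}

\begin{example}
Let $k$ have characteristic zero, and let $R_s$ be the second Veronese subring of $k[x_1,\ldots,x_s]$, localized at the irrelevant ideal. It comes from a Koszul algebra, and for $s\ls6$ it is a Golod image of a complete intersection (\cite{CINR}). The $h$-polynomial is $\sum_i\binom s{2i}t^i$. Its values at $-1$ for $s=3,4,5,6$ are $-2,-4,-4,0$. By Corollary \ref{koszul}, the rings $R_3$, $R_4$, and $R_5$ satisfy trivial vanishing, while the Gorenstein isolated singularity $R_6$ does not.
\end{example}

The following case of Theorem \ref{main} is left open. Our proof does not cover it because the derivations $\theta_{x_i}$ need not commute when $n\gs4$.

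\begin{question}\label{open}
Let $R$ be generalized Golod and not a hypersurface, with $\chr k=0$ and level greater than $3$. Does trivial vanishing imply $\nu(R)=0$?
\end{question}

\section{The conjectures of Tachikawa and Auslander-Reiten}\label{ARsec}

The Auslander-Reiten conjecture predicts that an $R$-module $M$ is free if $\Ext_R^i(M,M\oplus R)=0$ for all $i>0$. The commutative Tachikawa conjecture is the case where $M$ is the canonical module $\omega_R$ of a CM ring.

We write $N^\vee=\Hom_R(N,\omega_R)$, and we use two known results. First, if $N$ is maximal Cohen-Macaulay (MCM) and $\Ext_R^i(M,N)=0$ for all $i>0$, then $\Tor_i^R(M,N^\vee)=0$ for all $i>0$ (\cite[3.4(2)]{LM}). Second, if $R$ is not Gorenstein, then $\curv_R(\omega_R)>1$ (\cite[Theorem A]{Ly}).

\begin{thm}\label{conj}
Let $R$ be a generalized Golod CM local ring.
\begin{enumerate}
\item[$(1)$] If $R$ has a canonical module and $\Ext_R^i(\omega_R,R)=0$ for $i\gg0$, then $R$ is Gorenstein.
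\item[$(2)$] If $R$ contains a field and $\nu(R)\ls1$, then the Auslander-Reiten conjecture holds for $R$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), apply the first result above to a high syzygy of $\omega_R$ and to $N=R$. This gives $\Tor_i^R(\omega_R,\omega_R)=0$ for $i\gg0$. By Theorem \ref{dichotomy}, the module $\omega_R$ has finite complexity, and so $R$ is Gorenstein.

For (2), we may assume $R$ is complete. Suppose $\Ext_R^i(M,M\oplus R)=0$ for all $i>0$. It suffices to show that $M$ has finite projective dimension. The hypothesis passes to the syzygies of $M$, so we may assume $M$ is MCM. Then $\Tor_i^R(M,\omega_R)=0=\Tor_i^R(M,M^\vee)$ for all $i>0$.

If $R$ is not Gorenstein, then $\omega_R$ has infinite complexity, and Theorem \ref{dichotomy} gives $\cx_R(M)\ls1$. If $R$ is Gorenstein, then $M^\vee$ satisfies the same hypothesis as $M$, and one of the two has complexity at most one. Since $M$ is free exactly when $M^\vee$ is, in either case we may assume that $M$ has bounded Betti numbers.

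Now factor out a maximal regular sequence and extend a coefficient field to its algebraic closure. This preserves the Betti numbers and the vanishing of Ext. So we may assume $R$ is a finite dimensional algebra over an algebraically closed field.

The syzygies $M_i=\Omega_i^R(M)$ have bounded length and satisfy $\Ext_R^1(M_i,M_i)=0$. By Voigt's lemma (see \cite{Gab}), each has an open orbit in its module variety. Hence they fall into finitely many isomorphism classes. Choose $i<j$ with $M_i\cong M_j$. Then
$$\Ext_R^1(M_{j-1},M_j)\cong\Ext_R^{j-i}(M_i,M_j)\cong\Ext_R^{j-i}(M_i,M_i)=0.$$
So the sequence $0\to M_j\to R^{\beta_{j-1}(M)}\to M_{j-1}\to0$ splits, and $M_j=0$ by minimality.
\end{proof}

\begin{remark}
By Example \ref{trivext}, part (2) applies to rings of arbitrarily large multiplicity for which trivial vanishing fails. We do not know whether the conjecture holds for all generalized Golod rings.
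\end{remark}

\end{document}
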